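\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimhu}{\overline{dim}_H}

\begin{document}

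\title[Capacities of random covering sets]{Capacities of random covering sets, their products and their intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure capacity of a limsup set generated by independent random open sets. The shapes and distributions of the sets are arbitrary, and the capacity may be any finite $L^p$-capacity, $1<p<\infty$, with a non-negative measurable kernel. The formula also holds for countable intersections of such limsup sets, however they depend on each other. It gives the Hausdorff dimension of random covering sets for all measures and radii, as well as that of their products, sums, projections and sets of configurations. For balls of radii $n^{-\alpha}$, our criterion is an integrated Wiener test. We deduce that the covering set has positive capacity at the critical exponent $\frac1\alpha$ unless the generating measure is carried by a set of zero capacity.
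\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given independent random subsets $A_1,A_2,\dots$ of a space $X$, the associated random covering set is
\[
E:=\limsup_{n\to\infty}A_n=\bigcap_{M=1}^\infty\bigcup_{n=M}^\infty A_n .
\]
Its size with respect to a fixed measure is decided by the two Borel--Cantelli lemmas and Fubini's theorem. For finer notions of size, the first Borel--Cantelli lemma survives, because it uses only subadditivity. The argument behind the second does not, since $E$ may be large while containing each given point with probability zero. The subject of this paper is a replacement for the second lemma.

For uniformly distributed generating sets, the Hausdorff dimension of $E$ is well understood. Arcs on the circle were treated by Fan and Wu \cite{FW} and Durand \cite{Dur}. Persson \cite{Per} gave a lower bound for open sets in tori, and Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} found a formula for very general sets whose distribution is not purely singular.

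Singular distributions are harder, even for balls. Following work of Seuret \cite{Seu} on Gibbs measures, Ekstr\"om and Persson \cite{EP} conjectured a formula, in terms of a multifractal spectrum, for balls with radii $n^{-\alpha}$ and centres drawn from an arbitrary measure $\mu$ on $\R^d$. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS} proved it when $\frac1\alpha$ does not exceed the upper Hausdorff dimension of $\mu$. They also showed that, for general radii, the local dimensions of $\mu$ and the convergence exponent of the radii do not determine the answer. J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} then proved that the conjectured value is always a lower bound but is not always the dimension, and they characterised the compact sets which $E$ intersects. These papers leave the general value of the dimension open.

Many of the lower bounds above come from constructing a measure of finite energy on $E$, so they are really sufficient conditions for positive capacity; see \cite[Lemma 1.4]{EJJ} and \cite[Theorem 2.8]{JJMS}. Capacity was studied for its own sake by Kleptsyn and Quintino \cite{KQ} and Quintino \cite{Qui}, who considered the logarithmic capacity of limsup sets of intervals with evenly spaced centres, and with random centres having a density.

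We give a necessary and sufficient condition for positive capacity, together with the exact value (Theorem~\ref{main}). Call a set $F$ sparse if $\sum_n\Ex\capa(A_n\cap F)<\infty$. By the first Borel--Cantelli lemma, $E$ meets a sparse set in a set of zero capacity. We prove that this is the only obstruction: the capacity of $E$ is what remains after removing countably many sparse sets from $X$ in an optimal way. No geometric assumption is made on the space, the kernel or the open sets $A_n$.

The theorem applies equally to intersections of countably many covering sets with arbitrary mutual dependence. Hence it determines not only $\dimh E$ but also the dimension of sets such as $E\times E$, $E+E$ and $E\cap(E+h)$, and it shows that in all these expressions the occurrences of $E$ may be replaced by independent copies (Corollaries~\ref{dimension}--\ref{decoupling}). For the radii $n^{-\alpha}$, we strengthen the main theorem of \cite{JJMS} to positive capacity at the critical exponent (Theorem~\ref{critical}) and extend it to Cartesian powers (Theorem~\ref{powers}). The general formula is variational. We do not treat Hausdorff measures, or Dvoretzky's question of when every point is covered, for which see \cite{AM,Zho}.

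The proof takes place in a space of measures. It combines a separation argument, a law of large numbers in $L^q$ and Baire's theorem. Discarding negligible pieces until a stable set remains is the idea behind the transfinite hitting operator of \cite{JMS}. Redistributing a measure on later generating sets at small cost in energy is used in \cite{EJJ,KQ,JJMS}. Category arguments of a similar spirit are familiar in harmonic analysis; see Kaufman \cite{Kau} and K\"orner \cite{Kor}. Our main contribution is Lemma~\ref{separation}, which shows that whenever the redistribution is impossible, a sparse set is responsible.

Section~\ref{results} contains the statements and Section~\ref{lemmas} some elementary lemmas. The main theorem and its corollaries are proved in Section~\ref{proofmain}, and Theorems~\ref{critical} and~\ref{powers} in Sections~\ref{proofcritical} and~\ref{proofpowers}. Examples are collected in Section~\ref{examples}.

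\section{Notation and Results}\label{results}

Throughout, $X$ is a Polish space, $1<p<\infty$ and $q:=p/(p-1)$. The total mass of a finite Borel measure $\nu$ is denoted by $|\nu|$, and $\dimh\emptyset:=0$. We use the capacities of Meyers \cite{Mey} in their dual form, without his semicontinuity assumption on the kernel; see also \cite[Chapter 2]{AH}.

\begin{definition}\label{defcap}
Let $(Y,m)$ be a $\sigma$-finite measure space with a countably generated $\sigma$-algebra, and let $K\colon X\times Y\to[0,\infty]$ be jointly measurable. For a finite Borel measure $\nu$ on $X$, set
\[
T\nu(y):=\int K(x,y)\,d\nu(x)\quad\text{and}\quad I(\nu):=\int (T\nu)^q\,dm .
\]
For a Borel set $F\subset X$, let $\M(F)$ consist of those $\nu$ with $\nu(X\setminus F)=0$ and $I(\nu)<\infty$, and let
\[
\capa(F):=\sup\{|\nu|^p\mid \nu\in\M(F),\ I(\nu)\le1\}.
\]
We call $\capa$ an \emph{$L^p$-capacity} if $\capa(X)<\infty$.
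\end{definition}

On $\R^d$, write $I_t(\nu):=\iint|x-x'|^{-t}\,d\nu(x)\,d\nu(x')$. The Riesz capacity $\capa_t(F)$ is the supremum of $I_t(\nu)^{-1}$ over probability measures with compact support in $F$. Note that $\capa_t(F)\le(\diam F)^t$. If $0<t<d$ and $X\subset\R^d$ is compact, then $\capa_t$ is an $L^2$-capacity on $X$. Indeed, let $m$ be Lebesgue measure on $\R^d$ and let $K(x,y)=c|x-y|^{-(d+t)/2}$. By scaling and rotation invariance, $I=I_t$ for a suitable $c>0$. Other examples are the nonlinear Bessel capacities on compact sets and, for $K\equiv1$ and $m(Y)=1$, the capacity which equals $1$ on every non-empty set.

\begin{definition}\label{defrandom}
Let $(\Omega,\mathbb P)$ be a probability space. We call $(A_n)_{n=1}^\infty$ an \emph{independent sequence of random open sets} if there are open sets $V_l\subset X$, independent $\sigma$-algebras $\mathcal F_n$ and events $\Omega_{n,l}\in\mathcal F_n$, $l\in\N$, such that
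\[
A_n(\omega)=\bigcup\{V_l\mid \omega\in\Omega_{n,l}\}.
\]
\end{definition}

For instance, open balls $B(\omega_n,r_n)$ in $\R^d$ with independent centres have this form. One takes the rational balls as the sets $V_l$ and puts $\Omega_{n,l}=\{\overline{V_l}\subset B(\omega_n,r_n)\}$.

Let $\mathcal I$ be a non-empty finite or countable set and, for each $i\in\mathcal I$, let $(A_n^i)_{n=1}^\infty$ be an independent sequence of random open sets. All the sequences are defined on the same probability space, but \emph{no independence between different sequences is assumed}. Put
\begin{equation}\label{defE}
E:=\bigcap_{i\in\mathcal I}\limsup_{n\to\infty}A_n^i .
\end{equation}
An ordinary random covering set corresponds to a one-point set $\mathcal I$.

\begin{definition}\label{defsparse}
A Borel set $F\subset X$ is \emph{sparse} if, for some $i\in\mathcal I$,
\[
\sum_{n=1}^\infty\Ex\capa(A_n^i\cap F)<\infty .
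\]
A countable union of sparse sets is \emph{$\sigma$-sparse}.
\end{definition}

These notions are deterministic. Sets of zero capacity are sparse, and so are Borel subsets of sparse sets. We can now state our main result.

\begin{theorem}\label{main}
Let $\capa$ be an $L^p$-capacity on $X$, let $E$ be as in \eqref{defE} and let $D\subset X$ be a Borel set. Then, almost surely,
\begin{equation}\label{formula}
\capa(E\cap D)=\min\{\capa(D\setminus N)\mid N\text{ is $\sigma$-sparse}\}.
\end{equation}
This value is zero if and only if $D$ is $\sigma$-sparse.

Moreover, there is a deterministic Borel set $S\subset D$ such that $D\setminus S$ is $\sigma$-sparse and, almost surely,
\begin{equation}\label{local}
\capa(E\cap D\cap U)=\capa(S\cap U)\quad\text{for all open sets }U\subset X.
\end{equation}
If $p\ge2$, pairwise independence within each sequence is sufficient.
\end{theorem}

The dimension of every Borel image of $E\cap D$ follows.

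\begin{corollary}\label{dimension}
Let $E$ be as in \eqref{defE}, let $D\subset X$ be Borel and let $\pi\colon X\to\R^d$ be a bounded Borel map. Almost surely, $\dimh\pi(E\cap D)$ is the infimum of those $t>0$ for which $D$ is a countable union of Borel sets $F$, each satisfying
\[
\sum_{n=1}^\infty\Ex\capa_t\bigl(\pi(A_n^i\cap F)\bigr)<\infty\quad\text{for some }i\in\mathcal I.
\]
\end{corollary}

We next specialise to the setting of \cite{EP,JJMS,JMS}. Let $\mu$ be a compactly supported Borel probability measure on $\R^d$, let $\omega_1,\omega_2,\dots$ be independent with law $\mu$, and let $\underline r=(r_n)_{n=1}^\infty$ be positive numbers tending to zero. Write
\[
E_{\underline r}:=\limsup_{n\to\infty}B(\omega_n,r_n)\subset\spt\mu,
\]
and write $E_\alpha$ when $r_n=n^{-\alpha}$. For a bounded Borel set $F$, define
\[
W_F^t(x):=\sum_{n=1}^\infty\capa_t\bigl(F\cap B(x,r_n)\bigr).
\]

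\begin{corollary}\label{balls}
Let $0<t<d$. If $\spt\mu$ is a countable union of Borel sets $F$ with $\int W_F^t\,d\mu<\infty$, then $\capa_t(E_{\underline r})=0$ almost surely. Otherwise, $\capa_t(E_{\underline r})>0$ almost surely. The almost sure value of $\dimh E_{\underline r}$ is the infimum of those $t>0$ for which such a decomposition exists.
\end{corollary}

For $d\ge3$ and $t=d-2$, this is a necessary and sufficient condition for an independent Brownian motion to hit $E_{\underline r}$ with positive probability, by Kakutani's theorem (see \cite[Chapter 8]{MP}).

Allowing dependent sequences gives access to configurations inside a single covering set. Let $\pr_i\colon X^k\to X$ be the coordinate projections.

\begin{corollary}\label{decoupling}
Let $E=\limsup_n A_n$ for an independent sequence of random open sets, and let $E_1,\dots,E_k$ be independent copies of $E$. Let $D\subset X^k$ be Borel. For every $L^p$-capacity on $X^k$ and every bounded Borel map $\pi\colon X^k\to\R^d$, almost surely,
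\begin{align*}
\capa(D\cap E^k)&=\capa\bigl(D\cap(E_1\times\dots\times E_k)\bigr),\\
\dimh\pi(D\cap E^k)&=\dimh\pi\bigl(D\cap(E_1\times\dots\times E_k)\bigr).
\end{align*}
The common values are given by Theorem~\ref{main} and Corollary~\ref{dimension} with $A_n^i=\pr_i^{-1}(A_n)$.
\end{corollary}

For example, the choices $\pi(x,y)=x+y$ and $\pi(x,y)=|x-y|$ give the dimensions of the sumset and of the distance set of $E_{\underline r}$, for every $\mu$ and $\underline r$.

Recall that the upper Hausdorff dimension of $\mu$ satisfies
\[
\dimhu\mu=\inf\{\dimh B\mid B\text{ is Borel and }\mu(B)=1\},
\]
and that it is the essential supremum of the lower local dimension of $\mu$ (see \cite[Chapter 10]{Fal}). By \cite[Theorem 2.3]{JJMS}, $\dimh E_\alpha=\frac1\alpha$ almost surely if $\frac1\alpha\le\dimhu\mu$. Our last two theorems go beyond this in two directions.

\begin{theorem}\label{critical}
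Let $t:=\frac1\alpha\in\mathopen]0,d\mathclose[$. There is a Borel set $B$ with $\mu(B)=1$ such that
\[
\capa_t(E_\alpha)\ge\capa_t(B)\quad\text{almost surely}.
\]
In particular, $\capa_{1/\alpha}(E_\alpha)>0$ almost surely whenever $\mu$ is not carried by a Borel set of zero $\frac1\alpha$-capacity. This is the case if $\frac1\alpha<\dimhu\mu$.
\end{theorem}

\begin{theorem}\label{powers}
Let $k\ge2$ and $0<\frac1\alpha\le\dimhu\mu$. Almost surely,
\[
\frac1\alpha+(k-1)\dimhu\mu\le\dimh(E_\alpha^k)\le\frac1\alpha+(k-1)\dimp\spt\mu,
\]
where $\dimp$ denotes the packing dimension.
\end{theorem}

\begin{remark}
a) To show that a set is not $\sigma$-sparse, it suffices to find a non-zero measure on it which vanishes on all sparse sets. For example, let $\mu_B$ be the normalised restriction of $\mu$ to a ball $B$. Then $\capa_t(F\cap B)\ge\mu_B(F)^2/I_t(\mu_B)$. By the density theorem and Corollary~\ref{balls}, $\capa_t(E_{\underline r})>0$ almost surely if
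\[
\sum_{n=1}^\infty I_t(\mu_{B(x,r_n)})^{-1}=\infty
\]
on a set of positive $\mu$-measure. This contains \cite[Theorem 2.8]{JJMS} and removes its Frostman assumption.

b) For $K\equiv1$, the series in Definition~\ref{defsparse} is $\sum_n\mathbb P(A_n^i\cap F\ne\emptyset)$, and Theorem~\ref{main} decides whether $E$ intersects $D$. For one sequence of random translates in $\R^d$ and compact $D$, such a criterion is due to \cite{JMS}.
\end{remark}

\section{Preliminary lemmas}\label{lemmas}

Fix an $L^p$-capacity. By homogeneity and the finiteness of $\capa(X)$,
\begin{equation}\label{mass}
|\nu|\le\capa(F)^{1/p}I(\nu)^{1/q}\quad\text{for all }\nu\in\M(F).
\end{equation}
Restricting a measure does not increase its energy. Hence measures of finite energy vanish on sets of zero capacity. The next lemma is standard.

\begin{lemma}\label{basic}
On Borel sets, $\capa$ is monotone, countably subadditive and continuous along increasing sequences. Furthermore,
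\begin{equation}\label{alternative}
\capa(F)=\sup\{|\nu|\mid\nu\in\M(F),\ I(\nu)\le|\nu|\}.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is clear, and continuity follows by restricting measures. For subadditivity, let $F_1,F_2,\dots$ be disjoint, let $\nu\in\M(\bigcup_jF_j)$ satisfy $I(\nu)\le1$, and let $\nu_j$ be its restriction to $F_j$. Since $K\ge0$ and $q>1$, we have $\sum_jI(\nu_j)\le I(\nu)\le1$. By \eqref{mass} and H\"older's inequality,
\[
|\nu|\le\sum_j\capa(F_j)^{1/p}I(\nu_j)^{1/q}\le\Bigl(\sum_j\capa(F_j)\Bigr)^{1/p}.
\]
Finally, on the multiples of a non-zero $\nu\in\M(F)$, the suprema in Definition~\ref{defcap} and in \eqref{alternative} both equal $|\nu|^pI(\nu)^{1-p}$.
\end{proof}

A random object is \emph{simple} if it takes finitely many values, each on a measurable event. The expectation of a simple random measure is just a convex combination of its values.

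\begin{lemma}\label{selection}
Let $A_n$ be as in Definition~\ref{defrandom} and let $F$ be Borel. Then $\capa(A_n\cap F)$ is $\mathcal F_n$-measurable. Moreover, there is a simple $\mathcal F_n$-measurable random measure $\tau_n$ with $\tau_n\in\M(A_n\cap F)$ and $I(\tau_n)\le|\tau_n|$ for every $\omega$, such that
\[
\Ex|\tau_n|\ge\tfrac12\Ex\capa(A_n\cap F).
\]
\end{lemma}

\begin{proof}
The sets $A_{n,L}(\omega):=\bigcup\{V_l\mid l\le L,\ \omega\in\Omega_{n,l}\}$ are simple and increase to $A_n$. Thus $\capa(A_{n,L}\cap F)$ increases to $\capa(A_n\cap F)$, which gives measurability. Choose $L$ with
$\Ex\capa(A_{n,L}\cap F)\ge\frac34\Ex\capa(A_n\cap F)$.
For each value $V$ of $A_{n,L}$, formula \eqref{alternative} gives $\tau^V\in\M(V\cap F)$ with $I(\tau^V)\le|\tau^V|$ and $|\tau^V|\ge\frac23\capa(V\cap F)$. Set $\tau_n:=\tau^{A_{n,L}}$.
\end{proof}

\begin{lemma}\label{lln}
Let $u_1,\dots,u_L$ be independent simple random elements of $L^q(m)$ with $u_n\ge0$. Suppose that $\sum_n\Ex\|u_n\|_q^q\le\delta$ and $\|\sum_n\Ex u_n\|_q\le R$. Then
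\[
\Ex\Bigl\|\sum_n(u_n-\Ex u_n)\Bigr\|_q^q\le C_q\bigl(\delta+R^{q\theta}\delta^{1-\theta}\bigr),
\quad\text{where }\theta:=\max\Bigl\{0,\frac{q-2}{2(q-1)}\Bigr\}.
\]
If $q\le2$, pairwise independence is sufficient.
\end{lemma}

\begin{proof}
Let $q\le2$. Consider the linear map $(f_n)\mapsto\sum_n(f_n-\Ex f_n)$, where $f_n$ is a scalar function of $u_n$ and the domain carries the norm $(\sum_n\Ex|f_n|^s)^{1/s}$. As a map into $L^s(\mathbb P)$, it has norm at most $2$ for $s=1$. By pairwise independence, it has norm at most $1$ for $s=2$. The Riesz--Thorin theorem bounds its norm by $2$ for $s=q$. Apply this to $f_n=u_n(y)$ and integrate over $y$.

Let $q>2$. Rosenthal's inequality \cite{Ros} states that independent centred random variables $\xi_n$ satisfy
\[
\Ex\Bigl|\sum_n\xi_n\Bigr|^q\le C_q\Bigl(\sum_n\Ex|\xi_n|^q+\Bigl(\sum_n\Ex\xi_n^2\Bigr)^{q/2}\Bigr).
\]
Take $\xi_n=u_n(y)-\Ex u_n(y)$ and write $a(y):=\sum_n\Ex u_n(y)$ and $b(y):=\sum_n\Ex u_n(y)^q$. The first sum is at most $2^qb(y)$. By H\"older's inequality,
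\[
\sum_n\Ex\xi_n^2\le\sum_n\Ex u_n(y)^2\le a(y)^{\frac{q-2}{q-1}}b(y)^{\frac1{q-1}},
\]
so the second term is at most $(a(y)^q)^\theta b(y)^{1-\theta}$. Integration over $y$ and another application of H\"older's inequality finish the proof.
\end{proof}

We also use Frostman's lemma in the following form (see \cite[Appendix B]{BP}, and \cite[Theorem 8.8]{Mat} for Borel sets). A bounded analytic set $G\subset\R^d$ has a compact subset carrying a measure $\nu$ with $\nu(B(x,r))\le r^v$ for all $x$ and $r$, and with $|\nu|\ge c\,\mathcal H^v_\infty(G)$. Here $\mathcal H_\infty^v$ is the Hausdorff content and $c>0$ depends only on $d$ and $v$. For $0<v'<v$, such a measure satisfies $I_{v'}(\nu)\le C|\nu|$. Therefore, for all analytic subsets $G$ of a fixed bounded set,
\begin{equation}\label{frostman}
\mathcal H_\infty^v(G)\le C\capa_{v'}(G),
\end{equation}
with $C$ independent of $G$. In particular, $\capa_t(G)=0$ implies $\dimh G\le t$. Conversely, $\capa_t(G)>0$ implies $\dimh G\ge t$, and $\capa_t$ vanishes identically for $t\ge d$ (see \cite[Chapter 8]{Mat}).

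\section{Proof of Theorem \ref{main}}\label{proofmain}

We begin with the easy half.

\begin{lemma}\label{upper}
If $N$ is $\sigma$-sparse, then $\capa(E\cap N)=0$ almost surely.
\end{lemma}

\begin{proof}
If $F$ is sparse, then for some $i$ the series $\sum_n\capa(A_n^i\cap F)$ converges almost surely. Each of its tails is an upper bound for $\capa(E\cap F)$. The claim follows by countable subadditivity.
\end{proof}

\subsection*{A complete space of measures}
The spaces $L^p(m)$ and $L^q(m)$ are separable. Let $(g_j)$ be dense in $\{g\in L^p(m)\mid g\ge0,\ \|g\|_p\le1\}$, and define Borel functions $h_j\colon X\to[0,\infty]$ by $h_j(x):=\int K(x,y)g_j(y)\,dm(y)$. By duality, Fatou's lemma and Tonelli's theorem, every finite Borel measure $\nu$ satisfies
\begin{equation}\label{dual}
I(\nu)^{1/q}=\sup_j\int h_j\,d\nu .
\end{equation}
There is a Polish topology on $D$ which is finer than the relative topology, has the same Borel sets and makes every $h_j$ continuous \cite[Section 13]{Kec}. We give $D$ this topology for the rest of the proof. The sets $A_n^i\cap D$ are open in it.

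The space $M(D)$ of finite Borel measures on $D$, with the weak topology defined by bounded continuous functions, is Polish. Moreover, there are countably many continuous functions $\varphi\colon D\to[0,1]$ whose integrals determine convergence in $M(D)$ (see \cite[Chapter 8]{Bog}). Consider the Polish space
\[
\mathcal Z:=M(D)\times L^q(m),
\]
with the norm topology on the second factor. For $\nu\in\M(D)$, put $J\nu:=(\nu,T\nu)$. For a Borel set $F\subset D$, let $\mathcal Z(F)$ be the closure of $J\M(F)$ in $\mathcal Z$. By \eqref{dual}, the energy is lower semicontinuous on $M(D)$. Consequently,
\begin{equation}\label{lsc}
I(\lambda)\le\|u\|_q^q\quad\text{for all }(\lambda,u)\in\mathcal Z(D).
\end{equation}

\subsection*{The set $S$}
Consider the open sets $\mathcal Z\setminus\mathcal Z(D\setminus N)$, where $N$ ranges over the $\sigma$-sparse sets. Since $\mathcal Z$ is second countable, their union is attained by countably many of them, corresponding to $N_1,N_2,\dots$, say. Define
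\[
S:=D\setminus\bigcup_{j=1}^\infty N_j .
\]
Then $D\setminus S$ is $\sigma$-sparse, and $\mathcal Z(S)\subset\mathcal Z(D\setminus N)$ for every $\sigma$-sparse $N$. Applying this with $N\cup(D\setminus S)$ in place of $N$, we obtain
\begin{equation}\label{stable}
\mathcal Z(S\setminus N)=\mathcal Z(S)\quad\text{for every $\sigma$-sparse set }N.
\end{equation}

\subsection*{Approximation in mean}
Fix $i\in\mathcal I$ and $M\in\N$. Write $A_n:=A_n^i$, and let $\mathcal F_n$ be the corresponding $\sigma$-algebras. For $\delta>0$, we call a sequence $(\sigma_n)_{n\ge M}$ of random measures \emph{$\delta$-admissible} if the following conditions hold:
\begin{itemize}
\item all but finitely many $\sigma_n$ are identically zero;
\item $\sigma_n$ is simple and $\mathcal F_n$-measurable, and $\sigma_n\in\M(S\cap A_n)$ for every $\omega$;
\item $\sum_n\Ex I(\sigma_n)\le\delta$.
\end{itemize}
Let $\mathcal C_\delta\subset\M(S)$ be the set of all measures $\sum_n\Ex\sigma_n$ arising from such sequences. It contains $0$, and it is convex because $I$ is convex.

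\begin{lemma}\label{separation}
For every $\nu\in\M(S)$ and $\delta>0$, the point $J\nu$ lies in the closure of $J\mathcal C_\delta$.
\end{lemma}

\begin{proof}
Suppose not. We view $\mathcal Z$ as a subset of the product of $L^q(m)$ and the space of finite signed measures on $D$ with its weak topology. This product is locally convex. By the Hahn--Banach theorem, there are a bounded continuous function $\varphi$ on $D$, a function $g\in L^p(m)$ and a number $c$ such that the continuous functional
\[
\ell(\lambda,u):=\int\varphi\,d\lambda+\int gu\,dm
\]
satisfies
\begin{equation}\label{separate}
\ell(J\lambda)\le c<\ell(J\nu)\quad\text{for all }\lambda\in\mathcal C_\delta .
\end{equation}
Since $0\in\mathcal C_\delta$, we have $c\ge0$.

Define a Borel function $h$ on $D$ by
\[
h(x):=\varphi(x)+\int K(x,y)g(y)\,dm(y)
\]
if $\int K(x,y)|g(y)|\,dm(y)<\infty$, and by $h(x):=0$ otherwise. For $\lambda\in\M(D)$, we have $\iint K|g|\,dm\,d\lambda\le\|g\|_p\|T\lambda\|_q<\infty$. Fubini's theorem gives
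\begin{equation}\label{represent}
\ell(J\lambda)=\int h\,d\lambda\quad\text{for all }\lambda\in\M(D).
\end{equation}

We claim that $F_j:=\{x\in S\mid h(x)>1/j\}$ is sparse for every $j\in\N$. If it is not, then $\sum_n\Ex\capa(A_n\cap F_j)=\infty$. All terms of this series are finite, so the measures $\tau_n$ given by Lemma~\ref{selection} for $F_j$ satisfy
\[
b_L:=\sum_{n=M}^L\Ex|\tau_n|\longrightarrow\infty\quad\text{as }L\to\infty .
\]
For large $L$, put $\sigma_n:=(\delta/b_L)^{1/q}\tau_n$ for $M\le n\le L$ and $\sigma_n:=0$ for $n>L$. This sequence is $\delta$-admissible, because $I(\tau_n)\le|\tau_n|$. By \eqref{separate} and \eqref{represent},
\[
c\ge\sum_n\Ex\int h\,d\sigma_n\ge\frac1j\Bigl(\frac\delta{b_L}\Bigr)^{1/q}b_L=\frac1j\,\delta^{1/q}b_L^{1/p}.
\]
The right-hand side is unbounded in $L$, and the claim follows.

Thus $N:=\{x\in S\mid h(x)>0\}$ is $\sigma$-sparse. By \eqref{represent}, $\ell\le0$ on $J\M(S\setminus N)$, and hence on its closure. By \eqref{stable}, this closure is $\mathcal Z(S)$, which contains $J\nu$. So $\ell(J\nu)\le0\le c$, contradicting \eqref{separate}.
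\end{proof}

\subsection*{Almost sure approximation}
Write $O_M^i:=\bigcup_{n\ge M}A_n^i$.

\begin{lemma}\label{approx}
Let $\nu\in\M(S)$, $i\in\mathcal I$ and $M\in\N$. Then $J\nu\in\mathcal Z(S\cap O_M^i)$ almost surely.
\end{lemma}

\begin{proof}
By Lemma~\ref{separation}, there are $\frac1l$-admissible sequences $(\sigma_{n,l})_{n\ge M}$, $l\in\N$, such that the random measures $\lambda_l:=\sum_n\sigma_{n,l}$ satisfy $J(\Ex\lambda_l)\to J\nu$. In particular, the sequences $\|T(\Ex\lambda_l)\|_q$ and $\Ex|\lambda_l|$ are bounded.

Lemma~\ref{lln} with $u_n=T\sigma_{n,l}$ shows that $\Ex\|T\lambda_l-T(\Ex\lambda_l)\|_q^q\to0$. Hence $\|T\lambda_l-T\nu\|_q\to0$ in probability.

Let $\varphi\colon D\to[0,1]$ be continuous. By \eqref{mass},
\[
\sum_n\Ex\Bigl(\int\varphi\,d\sigma_{n,l}\Bigr)^q\le\frac{\capa(X)^{q/p}}l .
\]
Lemma~\ref{lln}, now for a one-point measure space, shows that $\int\varphi\,d\lambda_l\to\int\varphi\,d\nu$ in probability.

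Since countably many functions $\varphi$ determine weak convergence, a diagonal argument gives a subsequence along which $J\lambda_l\to J\nu$ almost surely. Finally, $\lambda_l\in\M(S\cap O_M^i)$ for every $\omega$.
\end{proof}

This is the only place where independence is used. It involves one sequence at a time, and for $p\ge2$, that is, $q\le2$, it requires only pairwise independence.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{approx} to all $i$ and $M$, and to countably many measures $\nu\in\M(S)$ for which the points $J\nu$ are dense in $\mathcal Z(S)$. Together with Lemma~\ref{upper}, this gives an event of probability one on which
\[
\capa\bigl(E\cap(D\setminus S)\bigr)=0\quad\text{and}\quad
\mathcal Z(S\cap O_M^i)=\mathcal Z(S)\ \text{ for all $i$ and $M$.}
\]
Fix an outcome in this event. Each of the sets
\[
\mathcal G_M^i:=\{(\lambda,u)\in\mathcal Z(S)\mid\lambda(D\setminus O_M^i)=0\}
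\]
contains $J\M(S\cap O_M^i)$, so it is dense in $\mathcal Z(S)$. It is also a $G_\delta$ set, because $D\setminus O_M^i$ is closed in $D$ and the measure of a closed set is an upper semicontinuous function on $M(D)$. By Baire's theorem, $\mathcal G:=\bigcap_{i,M}\mathcal G_M^i$ is dense in $\mathcal Z(S)$. If $(\lambda,u)\in\mathcal G$, then $\lambda$ is carried by $D\cap\bigcap_{i,M}O_M^i=D\cap E$.

Let $U\subset X$ be open and let $\nu\in\M(S\cap U)$ satisfy $I(\nu)\le1$. Choose $(\lambda_l,u_l)\in\mathcal G$ converging to $J\nu$. Applying \eqref{mass} to the restriction of $\lambda_l$ to $U$, and then \eqref{lsc}, we get
\[
|\nu|\le\liminf_{l\to\infty}\lambda_l(D\cap U)
\le\capa(E\cap D\cap U)^{1/p}\lim_{l\to\infty}\|u_l\|_q
\le\capa(E\cap D\cap U)^{1/p}.
\]
Hence $\capa(S\cap U)\le\capa(E\cap D\cap U)$. The reverse inequality holds because $E\cap(D\setminus S)$ has zero capacity. This proves \eqref{local}.

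In particular, $\capa(E\cap D)=\capa(S)$ almost surely. By Lemma~\ref{upper}, it follows that $\capa(S)\le\capa(D\setminus N)$ for every $\sigma$-sparse $N$, with equality for $N=D\setminus S$. This is \eqref{formula}. If $D$ is $\sigma$-sparse, the minimum is zero. Conversely, if $\capa(S)=0$, then $S$ is sparse and so $D$ is $\sigma$-sparse.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{dimension}--\ref{decoupling}]
Let $0<t<d$, and use the kernel $K(x,y)=c|\pi(x)-y|^{-(d+t)/2}$ with $p=2$. Then $I(\nu)=I_t(\pi_*\nu)$. We check that
\[
\capa(F)=\capa_t(\pi(F))
\]
for every Borel set $F\subset X$. By Lusin's theorem, a measure in $\M(F)$ has all but an arbitrarily small part of its mass on a compact subset of $F$ on which $\pi$ is continuous. This gives the inequality $\le$. For the other one, the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} provides a universally measurable right inverse $\pi(F)\to F$ of $\pi$. So every measure with compact support in $\pi(F)$ is the image of a measure carried by $F$.

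Since $\pi$ is bounded, $\capa(X)<\infty$. By Theorem~\ref{main}, $\capa_t(\pi(E\cap D))$ is almost surely zero if $D$ has the decomposition in Corollary~\ref{dimension}, and almost surely positive otherwise. The set $\pi(E\cap D)$ is analytic, so its dimension is at most $t$ in the first case and at least $t$ in the second. For $t\ge d$, the decomposition exists trivially. Approaching the infimum along countable sequences from both sides proves Corollary~\ref{dimension}.

For Corollary~\ref{balls}, take $X=D=\spt\mu$ and $A_n=X\cap B(\omega_n,r_n)$, and let $\pi$ be the inclusion. Then
\[
\sum_n\Ex\capa_t(A_n\cap F)=\int W_F^t\,d\mu .
\]

For Corollary~\ref{decoupling}, note that $E^k=\bigcap_{i=1}^k\limsup_n\pr_i^{-1}(A_n)$. The set $E_1\times\dots\times E_k$ has the same form, with the $i$th copy of $(A_n)$ in the $i$th term. Both systems have the same sparse sets, since Definition~\ref{defsparse} involves only the law of one generating set at a time.
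\end{proof}

\section{Proof of Theorem \ref{critical}}\label{proofcritical}

In this section and the next, $0<t<d$ and $r_n=n^{-1/t}$. Each term of $W_F^t$ is lower semicontinuous in $x$ by Lemma~\ref{basic}, so $W_F^t$ is a Borel function. Grouping the terms dyadically shows that $W_F^t(x)$ is finite exactly when Wiener's series
$\sum_j2^{jt}\capa_t(F\cap B(x,2^{-j}))$
converges. The next lemma is therefore the classical Kellogg property (see \cite[Section 6.3]{AH}). We include a short proof.

\begin{lemma}\label{kellogg}
For every bounded Borel set $F\subset\R^d$, the set $\{x\in F\mid W_F^t(x)<\infty\}$ has zero $t$-capacity.
\end{lemma}

\begin{proof}
Suppose not. By countable subadditivity, there are $M\in\N$ and a compact set $H\subset F$ with $\capa_t(H)>0$ and $\diam H\le(2M+2)^{-1/t}$, such that
\[
\sum_{n>M}\capa_t\bigl(F\cap B(x,r_n)\bigr)\le\tfrac14\quad\text{for all }x\in H.
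\]
By compactness and lower semicontinuity, some $\nu$ minimises $I_t$ among the probability measures on $H$. Write $\gamma:=I_t(\nu)\in\mathopen]0,\infty\mathclose[$ and $\phi(x):=\int|x-y|^{-t}\,d\nu(y)$. Comparing $\nu$ with $(1+\varepsilon f)\nu$, where $f$ is bounded and $\int f\,d\nu=0$, shows that $\int f\phi\,d\nu=0$. Hence $\phi=\gamma$ holds $\nu$-almost everywhere. Thus $I_t(\nu|_G)\le\gamma\nu(G)$ for every Borel set $G$, and \eqref{mass} yields
\[
\nu(G)\le\gamma\capa_t(H\cap G).
\]

If $x,y\in H$, then $s:=|x-y|^{-t}\ge2M+2$, and $y\in B(x,r_n)$ exactly when $n<s$. The number of such $n>M$ is at least $s-M-1\ge s/2$. Consequently, for all $x\in H$,
\[
\phi(x)\le2\sum_{n>M}\nu\bigl(B(x,r_n)\bigr)
\le2\gamma\sum_{n>M}\capa_t\bigl(F\cap B(x,r_n)\bigr)\le\frac\gamma2,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Apply Theorem~\ref{main} to $\capa_t$ on $X=D=\spt\mu$. Write $X\setminus S=\bigcup_jF_j$, where $\int W_{F_j}^t\,d\mu<\infty$ for every $j$. The Borel set
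\[
B:=\{x\in X\mid W_{F_j}^t(x)<\infty\text{ for all }j\}
\]
has full $\mu$-measure. By Lemma~\ref{kellogg}, each $B\cap F_j$ has zero capacity, and hence so has $B\setminus S$. Therefore $\capa_t(E_\alpha)=\capa_t(S)\ge\capa_t(B)$ almost surely. If $t<\dimhu\mu$, then $\dimh B>t$, and so $\capa_t(B)>0$.
\end{proof}

\section{Proof of Theorem \ref{powers}}\label{proofpowers}

\begin{proof}[Proof of Theorem \ref{powers}]
Let $X:=\spt\mu$. We have $E_\alpha^k\subset E_\alpha\times X^{k-1}$, and $\dimh E_\alpha\le\frac1\alpha$ by the natural cover. The upper bound thus follows from the product inequalities for Hausdorff and packing dimensions \cite[Theorem 8.10]{Mat}.

For the lower bound, we may assume that $t:=\frac1\alpha<\dimhu\mu$, since $E_\beta\subset E_\alpha$ for $\beta>\alpha$. Fix $s$ with $t<s<\dimhu\mu$. The lower local dimension of $\mu$ exceeds $s$ on a set of positive measure. Hence some non-zero restriction $\eta$ of $\mu$ satisfies $\eta(B(x,r))\le Cr^s$ for all $x$ and $r$. In particular, $I_t(\eta)<\infty$. Put $v:=t+(k-1)s$ and fix $0<v'<v$.

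We apply Theorem~\ref{main} to $\capa_{v'}$ on $X^k$, with $A_n^i=\pr_i^{-1}(X\cap B(\omega_n,r_n))$. It suffices to prove that no compact set $F\subset X^k$ with $\eta^k(F)>0$ is sparse. Indeed, all sparse sets are then $\eta^k$-null, so $X^k$ is not $\sigma$-sparse and $\dimh E_\alpha^k\ge v'$ almost surely. Letting $v'\to v$ and $s\to\dimhu\mu$ along sequences gives the claim.

By symmetry, it is enough to consider $i=1$. For $G\subset X^k$ and $y\in X^{k-1}$, let $G_y:=\{x\mid(x,y)\in G\}$. Since $F$ is compact and the energy is lower semicontinuous, the function $(x,y)\mapsto\capa_t(F_y\cap\overline B(x,\rho))$ is upper semicontinuous for each $\rho$. Taking the supremum over rational $\rho<r_n$ shows that $(x,y)\mapsto\capa_t(F_y\cap B(x,r_n))$ is Borel.

Let $G:=F\cap\pr_1^{-1}(B(x,r_n))$, and cover $G$ by compact sets $U_j$. Then $\capa_t(G_y)$ is at most the sum of $(\diam U_j)^t$ over those $j$ with $(U_j)_y\ne\emptyset$. For fixed $j$, the set of such $y$ has $\eta^{k-1}$-measure at most $C(\diam U_j)^{(k-1)s}$. Integrating, taking the infimum over covers and using \eqref{frostman}, we obtain
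\[
\int\capa_t\bigl(F_y\cap B(x,r_n)\bigr)\,d\eta^{k-1}(y)\le C\mathcal H_\infty^v(G)\le C'\capa_{v'}(G),
\]
with $C'$ independent of $x$ and $n$. Since $\eta\le\mu$, it follows that
\[
C'\sum_{n=1}^\infty\Ex\capa_{v'}(A_n^1\cap F)\ge\iint W_{F_y}^t(x)\,d\eta(x)\,d\eta^{k-1}(y).
\]
The measure $\eta$ vanishes on sets of zero $t$-capacity. By Lemma~\ref{kellogg}, the integrand is therefore infinite $\eta^k$-almost everywhere on $F$. So the series diverges, as required.
\end{proof}

\section{Sharpness of the results}\label{examples}

The first example shows that the capacity at the critical exponent cannot be read off from local dimensions, even for the radii $n^{-\alpha}$. It also shows that the sufficient condition in Theorem~\ref{critical} is not necessary. We write $\Leb$ for Lebesgue measure.

\begin{example}\label{atoms}
Let $0<t<1$ and $\alpha=1/t$. For $i\ge1$, let $\lambda_i$ be the uniform probability measure on $2^{-i}\Z\cap\mathopen[0,1\mathclose[$. Let $\mu:=\sum_ip_i\lambda_i$, where $p_i>0$ and $\sum_ip_i=1$. We claim that
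\[
\capa_t(E_\alpha)>0\text{ almost surely}\quad\text{if and only if}\quad\sum_{i=1}^\infty ip_i=\infty .
\]

Let $F\subset[0,1]$ be Borel, and let $Q\subset\mathopen[0,1\mathclose[$ be a half-open dyadic interval of length $2^{-j}$. The $t$-potential of $\Leb|_{F\cap Q}$ is at most $C2^{-j(1-t)}$, so $\capa_t(F\cap Q)\ge c2^{j(1-t)}\Leb(F\cap Q)$. Moreover, $\mu(Q)\ge2^{-j}\sum_{i\ge j}p_i$. If $2^{-j}\le r_n<2^{-j+1}$, then $Q\subset B(x,r_n)$ for all $x\in Q$. Summing over $Q$ gives
\[
\int\capa_t\bigl(F\cap B(x,r_n)\bigr)\,d\mu(x)\ge c2^{-jt}\Leb(F)\sum_{i\ge j}p_i .
\]
For large $j$, the number of such $n$ is comparable to $2^{jt}$. Thus, if $\sum_iip_i=\infty$, every sparse set is Lebesgue null, and $\capa_t(E_\alpha)>0$ almost surely.

Now suppose that $\sum_iip_i<\infty$, and let
\[
F_M:=\{x\in[0,1]\mid\dist(x,2^{-l}\Z)\ge4^{-l/t}\text{ for all }l\ge M\}.
\]
Then $\capa_t([0,1]\setminus F_M)\le\sum_{l\ge M}(2^l+1)2^t4^{-l}\to0$, so the sets $F_M$ cover $[0,1]$ up to a set of zero capacity. If $x\in2^{-i}\Z$ and $l:=\max\{i,M\}$, then $B(x,r_n)$ misses $F_M$ for all $n\ge4^l$. Hence
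\[
W_{F_M}^t(x)\le\sum_{n<4^l}\frac{2^t}n\le C\max\{i,M\}.
\]
So each $F_M$ is sparse, and $\capa_t(E_\alpha)=0$ almost surely.

Let $\mu$ and $\mu'$ correspond to weights proportional to $i^{-2}$ and $i^{-3}$, respectively. For $x\in[0,1]$ and $2^{-i}\le r/2\le1/4$, the mass $\lambda_i(B(x,r))$ is comparable to $r$. It follows that
\[
c\le\frac{\mu(B(x,r))}{\mu'(B(x,r))}\le C\log\frac1r
\]
for small $r$. The two measures therefore have the same lower and upper local dimensions at every point. Yet $E_\alpha$ has positive $t$-capacity for $\mu$ and zero $t$-capacity for $\mu'$.
\end{example}

For uniformly distributed translates, the criterion reduces to a single series.

\begin{example}\label{uniform}
Let $X=Y=\R^d/\Z^d$, $m=\Leb$ and $K(x,y)=\kappa(x-y)$, where $\kappa\ge0$ is Borel and $0<\|\kappa\|_1<\infty$. By Jensen's inequality, $I(\nu)\ge(\|\kappa\|_1|\nu|)^q$, with equality for $\nu=\Leb$. So every set of full measure has the same capacity as $X$.

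Let $A_n:=\omega_n+U_n$, where the sets $U_n$ are open and the points $\omega_n$ are independent and uniform. If $\nu\in\M(U_n)$ and $I(\nu)\le1$, then $\capa(A_n\cap F)\ge\nu(F-\omega_n)^p$. Jensen's inequality gives
\[
\Leb(F)^p\capa(U_n)\le\Ex\capa(A_n\cap F)\le\capa(U_n).
\]
By Theorem~\ref{main}, almost surely,
\[
\capa(E)=\begin{cases}0&\text{if }\sum_n\capa(U_n)<\infty,\\ \capa(X)&\text{if }\sum_n\capa(U_n)=\infty.\end{cases}
\]
In particular, $\capa$ cannot in general be replaced by another power of itself in Definition~\ref{defsparse}.
\end{example}

Finally, neither of the two hypotheses on the generating sets can be omitted.

\begin{example}
Let $0<t<1$. If all centres are equal to one uniform point of $[0,1]$ and $r_n=n^{-1/t}$, then $E$ is a single point. The sparse sets are the same as for independent centres, so $[0,1]$ is not $\sigma$-sparse, by Theorem~\ref{critical}. Thus some independence within each sequence is needed.

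Next, let $X=[0,1]^2$ and $A_n=\{\xi_n\}\times[0,1]$, where the $\xi_n$ are independent and uniform. Then $E$ is almost surely empty. On the other hand, $\capa_t(A_n\cap F)$ is at least a constant times the length of $A_n\cap F$, and the mean of this length is the area of $F$. Hence no set of positive area is sparse. So Theorem~\ref{main} fails for closed generating sets.
\end{example}

\end{document}
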